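# Quantum toboggans with many branch points: reality of the spectra and recovery of the contour

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Schrödinger equations with a real even confining polynomial and any number of inverse-square poles on the real axis, along arbitrary $\mathcal{PT}$-symmetric tobogganic contours. Every contour is rectified, and a high-energy quantization rule is proved for it. Outside stated borderline cases, an explicit test then decides whether all but finitely many energies are real. At weak coupling, the whole spectrum is real if and only if the contour, pulled taut, never turns back. For nonresonant couplings, one spectrum determines the positions of the poles and, up to complex conjugation, the homotopy class of the contour.

## 1 Introduction

A non-Hermitian Hamiltonian can describe bound states only when its energies are real. For the $\mathcal{PT}$-symmetric oscillators of Bender and Boettcher [1], this property was proved in [2]. When the potential has poles, the wave functions become multivalued, and the eigenvalue problem depends on how the integration contour winds among them. Znojil named such models quantum toboggans (QT) [3].

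For two branch points $x=\pm1$, refs. [4, 5] label the $\mathcal{PT}$-symmetric contours by words in two loops $L$ and $R$. They also straighten some of these contours, at the price of an energy-dependent potential. Three questions remain:

- Can every contour be rectified?
- Which contours give real energies?
- Do different words give different spectra?

The extension of the reality proofs to these models was still listed as a task in [6], and we know of no later solution.

We treat all three questions, for any number of real branch points. Section 2 describes the models and their rectification. Section 3 analyses the passage around one pole. Section 4 contains the quantization rule (Theorem 1), the results on reality (Theorems 2 and 3), the two-pole example and the recovery of the contour (Theorem 4).

## 2 The concept of a taut toboggan

Earlier information on tobogganic spectra mostly concerns one branch point. It comes from numerical work [7], large-$\ell$ approximations [8] and solvable cases. Closest to our starting point is the free "quantum knot" of [9], solved there by continuation of Hankel functions.

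Several of our tools come from neighbouring subjects. Matching Bessel solutions at a singularity to WKB solutions is familiar from the theory of quasinormal modes [10]. Interior Bessel singularities with matching conditions occur in inverse spectral theory [11]. On finite complex curves, Ishkin [12] gave criteria for localization of the spectrum near a ray, and Golubkov [13] studied the recovery of piecewise entire potentials from transfer-matrix data.

### 2.1 The models

We consider

$$-\psi''+V\psi=E\psi,\qquad V=V_0+q,\qquad q(x)=\sum_{j=1}^m\frac{G_j}{(x-a_j)^2}.\tag{1}$$

Here $V_0=x^{2\mu}+\dots$ is a real even polynomial, $\mu\ge1$ and $m\ge2$. The poles $a_1<\dots<a_m=:a$ are real, with $a_{m+1-j}=-a_j$ and $G_{m+1-j}=\overline{G_j}$. We write

$$G_j=\ell_j(\ell_j+1)=\nu_j^2-\tfrac14,\qquad t_j=2\cos\pi\nu_j,$$

and fix a point $X>a$.

The contour arrives from $-\infty$ along the real axis, winds among the poles and leaves for $+\infty$ along the real axis. Its homotopy class is assumed invariant under $x\to-\bar x$ combined with reversal of direction. An eigenfunction is a nonzero solution, continued along the contour, which vanishes at both ends.

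We use two standard results.

**(LG)** [14, Ch. 6, Thm. 11.1]. Put $U=V_0-E$. Take a path to infinity which avoids the poles and the zeros of $U$, and along which $\operatorname{Re}\int U^{1/2}dx$ does not decrease. Then (1) has a solution $U^{-1/4}\exp(-\int U^{1/2}dx)(1+\epsilon)$ with

$$|\epsilon|,\ |U^{-1/2}\epsilon'|\le e^{\mathcal V}-1,\qquad \mathcal V=\int_x^\infty\big|U^{-1/4}(U^{-1/4})''-qU^{-1/2}\big|\,|dx|.$$

On all our paths $\operatorname{Re}x\ge X$ and $|U|\ge c(|E|+|x|^{2\mu})$. The integrand is then $O(|x|^{-2}|U|^{-1/2})$.

**(S)** [14, 15]. At fixed $E$, a solution recessive in one Stokes sector at infinity keeps its asymptotic form in the two adjacent sectors. For $q=0$, the solution $\varphi$ recessive at $+\infty$ can be chosen entire and of finite order in $E$, and real for real $x$ and $E$.

Define solutions $\psi_\pm$ by $\psi_\pm(x)/\varphi(\pm x)\to1$ as $x\to\pm\infty$. Continue $\psi_-$ along the contour to $X$ and form the Wronskian $\Delta(E)=W(\psi_-,\psi_+)$. The eigenvalues are the zeros of $\Delta$, counted with their orders.

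For $x\ge C(1+|E|)$, (LG) applies to both $\varphi$ and $\psi_+$, and the left end is analogous. The underlying Volterra series shows that $\Delta$ is entire in $E$ and continuous in the couplings. Gronwall's inequality on the rest of the contour shows that $\Delta$ has finite order. By $\mathcal{PT}$ symmetry,

$$\Delta(\bar E)=\overline{\Delta(E)}.\tag{2}$$

### 2.2 The rectification of all contours

The punctured plane retracts onto the graph formed by small circles around the poles and the remaining parts of the real axis. Each homotopy class therefore contains exactly one reduced path on this graph. At its $v$-th visit to a circle, this path makes $n_v\ne0$ counterclockwise half-turns. It then goes on if $n_v$ is odd and turns back if $n_v$ is even.

We call $\mathbf n=(n_1,\dots,n_p)$ the *itinerary*. It determines the class. The first pole visited is $-a$, the last is $a$, every pole is visited, and the number of even entries is even. $\mathcal{PT}$ symmetry means $n_v=n_{p+1-v}$. Complex conjugation of the contour sends $\mathbf n$ to $-\mathbf n$.

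For two poles, the words of [4, 5] translate as

$$L^{w_1}R^{w_2}\cdots L^{w_{p-1}}R^{w_p}\ \longleftrightarrow\ (2w_1+1,\ 2w_2,\ \dots,\ 2w_{p-1},\ 2w_p+1),$$

where only $w_1$ and $w_p$ may vanish.

Let $d_v>0$ be the distance between the $v$-th pole visited and the next one. Put

$$\Lambda=d_1+\dots+d_{p-1},\qquad \lambda=\Lambda-2a\ge0.$$

We call the contour *monotone* if all $n_v$ are odd, or equivalently if $\lambda=0$.

Now shrink the circles to points and let $s\in\mathbb R$ be arclength. The contour becomes a piecewise linear real function $x(s)$, which meets the poles at $s_1<\dots<s_p$. Since $x'(s)=\pm1$, the function $u(s)=\psi(x(s))$ obeys

$$-u''+V(x(s))\,u=Eu\quad(s\ne s_v),\qquad u(\pm\infty)=0.\tag{3}$$

The two sides of $s_v$ are matched by continuation through the angle $\pi n_v$. If $2\nu\notin\mathbb Z$ at that pole, write $u=\sum_\pm b_\pm|s-s_v|^{1/2\pm\nu}\chi_\pm(x(s))$, where $\chi_\pm$ are the analytic factors of the Frobenius solutions. The matching rule is then

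$$b_\pm\to e^{i\pi n_v(1/2\pm\nu)}b_\pm .$$

Thus every toboggan is exactly equivalent to a problem on a straight line with an energy-independent potential. This step is elementary, but it makes the spectral analysis possible.

## 3 The passage around a single branch point

Put $E=k^2$ with $\operatorname{Re}k\ge0$. Describe a solution of (3) by the amplitudes $c=(c_1,c_2)^T$, where

$$u=c_1+c_2,\qquad u'=-ikc_1+ikc_2 .$$

Between the poles,

$$c'=\operatorname{diag}(-ik,ik)\,c+\frac{V}{2ik}(c_1+c_2)(-1,1)^T.$$

Let $D(d)=\operatorname{diag}(e^{-ikd},e^{ikd})$. By Gronwall's inequality, the transfer matrix across a pole-free interval $I$ of length $d$ differs from $D(d)$ by at most

$$e^{d|\operatorname{Im}k|}\Big(\exp\Big(|k|^{-1}\int_I|V|\,ds\Big)-1\Big).\tag{4}$$

For a pole with parameters $\nu$ and $t$, put $[n]=\sin n\pi\nu/\sin\pi\nu$. This is a polynomial in $t$ with integer coefficients, and $[2]=t$. We need the identities

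$$\begin{aligned}&[n+1]+[n-1]=t[n],&&[n]^2-[n+1][n-1]=1,\\ &[n]\big([n+1]-[n-1]\big)=[2n],&&[n+1][n']-[n][n'+1]=[n'-n].\end{aligned}\tag{5}$$

Define the matrix of determinant one

$$T(n,t)=\begin{pmatrix}[n]&i[n+1]\\-i[n-1]&[n]\end{pmatrix}.$$

**Lemma 1.** *Fix a large $r$ and put $\rho=r/|k|$. The transfer matrix from $s_v-\rho$ to $s_v+\rho$, with $n=n_v$, equals*

$$i^{\,n-1}D(\rho)\,T(n,t)\,D(\rho)+e^{2\rho|\operatorname{Im}k|}\big(O(r^{-1})+O_r(|k|^{-2})\big).\tag{6}$$

*The estimate is uniform in $\arg k$ and for bounded couplings.*

#### Proof

Let $z=\pm(x-a_j)$, with the sign chosen so that $z>0$ on the incoming side. The path runs from $z=\rho$ to $z=\rho e^{i\pi n}$. In the variable $\zeta=kz$, the equation on the circle $|\zeta|=r$ is

$$\psi_{\zeta\zeta}=\big((\nu^2-\tfrac14)\zeta^{-2}-1+O(k^{-2})\big)\psi .$$

Dropping the last term changes the transfer matrix by $O_r(|k|^{-2})$. The remaining equation has the solutions

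$$h_\pm(\zeta)=\sqrt{\pi\zeta/2}\;e^{\pm i(\pi\nu/2+\pi/4)}H^{(1,2)}_\nu(\zeta).$$

For $|\arg\zeta|\le\pi/2$ they satisfy $h_\pm=e^{\pm i\zeta}(1+O(1/\zeta))$, and this relation may be differentiated. The continuation formulae [16, §10.11] give

$$\begin{aligned}h_+(\zeta e^{i\pi n})&=i^{\,n-1}\big([n]\,h_-(\zeta)-i[n-1]\,h_+(\zeta)\big),\\ h_-(\zeta e^{i\pi n})&=i^{\,n-1}\big(i[n+1]\,h_-(\zeta)+[n]\,h_+(\zeta)\big).\end{aligned}$$

On the incoming side, the pair $(h_+,h_-)$ has the amplitude matrix $(I+O(1/r))D(-\rho)$. On the outgoing side, the pair $(h_-,h_+)$, taken at $k|s-s_v|$, has the amplitude matrix $(I+O(1/r))D(\rho)$. The formulae above say that $i^{\,n-1}T$ connects these two bases. This gives (6). QED.

## 4 QT models with many branch points

### 4.1 The quantization rule

Let $T_v$ be the matrix of the $v$-th visit. Write $\alpha_v=[n_v]$, $\beta_v=[n_v+1]$ and $\gamma_v=[n_v-1]$, evaluated at the pole visited. Put

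$$K(k)=T_pD(d_{p-1})\cdots D(d_1)T_1,\qquad M=D(-a)KD(-a),\qquad P=\alpha_1\cdots\alpha_p .$$

For real $k$, the operation $Y\mapsto\bar Y^{-1}$ reverses products, fixes $D(d)$ and replaces $t$ by $\bar t$ in $T$. By $\mathcal{PT}$ symmetry it therefore fixes $M$. Hence

$$M=\begin{pmatrix}A&iB\\-iC&A^*\end{pmatrix},\qquad A^*(k)=\overline{A(\bar k)},$$

with $B$ and $C$ real on the real axis. Put $S=B+C$ and $F=B-C$. Then $\det M=1$ becomes

$$S^2-4AA^*=F^2-4.\tag{7}$$

All these functions are finite sums of exponentials $e^{-i\omega k}$ with real *frequencies* $\omega$. The frequencies of $K$ lie in $[-\Lambda,\Lambda]$. With $P_0=\alpha_2\cdots\alpha_{p-1}$, its coefficients at $\omega=\Lambda$ and $\omega=-\Lambda$ are, respectively,

$$P_0\begin{pmatrix}\alpha_p\\-i\gamma_p\end{pmatrix}(\alpha_1,\ i\beta_1),\qquad P_0\begin{pmatrix}i\beta_p\\ \alpha_p\end{pmatrix}(-i\gamma_1,\ \alpha_1).\tag{8}$$

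In particular, $g(k):=e^{i\lambda k}A(k)$ is bounded for $\operatorname{Im}k\ge0$ and tends uniformly to $P$ as $\operatorname{Im}k\to+\infty$.

Put $\delta=\pi/(4\mu)$. For large $E$ with $|\arg E|<\delta$, let $x_E\sim E^{1/(2\mu)}$ be the root of $V_0(x)=E$ near the positive axis, and put

$$\Phi(k)=2\int_0^{x_E}(k^2-V_0)^{1/2}\,dx .$$

Rescaling $x$ gives $\Phi=k^{1+1/\mu}\Phi_0(k^{-1/\mu})$, where $\Phi_0$ is real-analytic at $0$ and $\Phi_0(0)>0$. Consequently,

$$\Phi'\sim ck^{1/\mu}\ \ (c>0),\qquad \Phi''=O(|k|^{1/\mu-1}),\qquad \operatorname{Im}\Phi\asymp|k|^{1/\mu}\operatorname{Im}k .\tag{9}$$

Set $Z=e^{i\Phi}$ for $|\arg E|<\delta$, and $Z=0$ otherwise. Finally, let $\varepsilon=\prod_v i^{\,n_v-1}=\pm1$.

**Theorem 1.** *There is a nonvanishing function $\mathcal N(k)$, depending only on $V_0$ and $X$ and analytic for $|\arg E|<\delta$, such that*

$$f(k):=\frac{\varepsilon\,e^{i\lambda k}\Delta(k^2)}{\mathcal N(k)}=e^{i\lambda k}\big(A+SZ+A^*Z^2\big)+o(1),\qquad |k|\to\infty.\tag{10}$$

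*For every fixed $H>0$, this holds uniformly in the region $\operatorname{Re}k\ge0$, $\operatorname{Im}k\ge-H|k|^{-1/\mu}$, and uniformly for bounded couplings.*

#### Proof

*The inner part.* The taut contour from $-X$ to $X$ has length $\lambda+2X$. Outside the intervals $|s-s_v|<\rho$ we have $|k|^{-1}\int|V|\,ds=O(r^{-1}+|k|^{-1})$. Multiply the matrices described by (4) and (6). Let first $|k|\to\infty$ and then $r\to\infty$. The transfer matrix from $-X$ to $X$ is found to be

$$\mathcal M=\varepsilon D(X)MD(X)+o\big(e^{(\lambda+2X)|\operatorname{Im}k|}\big),\qquad \operatorname{Re}k\ge0.\tag{11}$$

*The tails.* Put $\eta=-iZe^{-2ikX}$. By (9), $\eta$ is bounded in our region. We claim that the amplitudes of $\psi_+$ at $X$ and of $\psi_-$ at $-X$ are, respectively,

$$\mathcal N_0\big((\eta,1)^T+o(1)\big),\qquad \mathcal N_0\big((1,\eta)^T+o(1)\big),\tag{12}$$

where $\mathcal N_0\ne0$ does not depend on $q$. The second formula follows from the first, applied to $V(-x)$.

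For $\delta\le\arg E\le\pi$, (LG) applies on $[X,\infty)$ with $\mathcal V=O(1/|k|)$. It gives $\psi_+'(X)/\psi_+(X)=ik(1+o(1))$ and $\psi_+(X)=\varphi(X)(1+o(1))$. This is (12) with $\mathcal N_0=\varphi(X)$.

For $|\arg E|<\delta$, use the rays $x=X+\tau e^{\pm i\theta}$, where $\tau\ge0$ and $\theta=\pi/(2\mu)$. Uniformly on these rays,

$$Q:=E-V_0=(E+\tau^{2\mu})(1+o(1)).$$

Thus $|\arg Q^{1/2}|\le\theta/4+o(1)$, and so $\operatorname{Re}(\pm ie^{\pm i\theta}Q^{1/2})<0$. By (LG) there are solutions

$$y_\pm=Q^{-1/4}\exp\Big(\pm i\int_X^xQ^{1/2}dx\Big)\big(1+O(1/k)\big)$$

which are recessive on the respective rays, with relative error tending to zero at infinity.

The two rays end in the Stokes sectors adjacent to that of $+\infty$. The only zero of $Q$ between them is $x_E$. Passing above it gives $Q=e^{-i\pi}U$, and passing below it gives $Q=e^{i\pi}U$. By (S), at fixed $E$ and as $x\to+\infty$,

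$$y_\pm\sim e^{\pm i(\Theta+\pi/4)}\,U^{-1/4}\exp\int_{x_E}^xU^{1/2}dx,\qquad \Theta=\int_X^{x_E}Q^{1/2}dx.$$

The growing terms cancel in $y_+-ie^{2i\Theta}y_-$. Therefore

$$\psi_+=\frac{W(\psi_+,y_-)}{W(y_+,y_-)}\,\big(y_+-ie^{2i\Theta}y_-\big).$$

Evaluating the numerator at $+\infty$ shows that it is nonzero, analytic in $E$ and independent of $q$. Evaluating the denominator at $X$ gives $-2i+o(1)$. At $X$, the amplitudes of $k^{1/2}y_+$ and $k^{1/2}y_-$ are $(0,1)^T+o(1)$ and $(1,0)^T+o(1)$. Since $2\Theta=\Phi-2kX+O(1/k)$, formula (12) follows.

*The matching.* The Wronskian of two solutions is $2ik$ times the determinant of their amplitudes. Also,

$$\det\left[D(X)MD(X)\binom1\eta,\ \binom\eta1\right]=e^{-2ikX}\big(A+SZ+A^*Z^2\big).$$

Take $\mathcal N=2ik\,e^{-2ikX}\mathcal N_0^2$. Since $|\operatorname{Im}k|\le\operatorname{Im}k+o(1)$ in our region, (11) and (12) give (10). QED.

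As a check, the proof also covers $V_0=x^2$ with a single pole at the origin. The leading term in (10) is then proportional to $[n](\cos\frac{\pi E}2+\cos\pi\nu)$. Its zeros reproduce the exact levels $4j+2\pm2\nu$ of [17].

### 4.2 The reality of the energies

Write $\|F\|=\sup_{k\in\mathbb R}|F(k)|$.

**Theorem 2.** *Let $P\ne0$.*

*(a) If $\|F\|<2$ and $A$ has no zero with $\operatorname{Im}k>0$, then all but finitely many eigenvalues are real and simple.*

*(b) If $\|F\|>2$, or if $A$ has a zero with $\operatorname{Im}k>0$, then infinitely many eigenvalues are non-real.*

The test does not involve $V_0$. For a given contour, the condition $P\neq0$ excludes only finitely many values of each $t_j$.

#### Proof

We begin with four observations.

*(i) Away from the real axis.* For $\operatorname{Im}k\ge0$ we have $e^{i\lambda k}S=O(e^{2a\operatorname{Im}k})$ and $e^{i\lambda k}A^*=O(e^{4a\operatorname{Im}k})$. So (9) and (10) give

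$$f=g+O\big(e^{-c|k|^{1/\mu}\operatorname{Im}k}\big)+o(1).\tag{13}$$

*(ii) Near the real axis.* Take a sequence of real points $\xi\to+\infty$ and put $k=\xi+\zeta/\Phi'(\xi)$. By (9), $\Phi(k)=\Phi(\xi)+\zeta+o(1)$ for bounded $\zeta$. Along a subsequence, the values of $A,S,F,Z$ at $\xi$ converge to limits $A_0,S_0,F_0,Z_0$, with $|Z_0|=1$. Then, locally uniformly in $\zeta$,

$$e^{-i\lambda k}f(k)\to A_0+S_0z+\bar A_0z^2,\qquad z=Z_0e^{i\zeta}.\tag{14}$$

By (7), the discriminant of this quadratic is $F_0^2-4$. If $|F_0|<2$, it has two distinct roots on the unit circle, so all zeros in $\zeta$ are real and simple. If $|F_0|>2$ and $A_0\ne0$, its roots are nonzero and lie off the circle, so there are non-real zeros in $\zeta$.

*(iii) Recurrence.* Given finitely many exponential sums, Dirichlet's approximation theorem supplies real shifts $\tau\to+\infty$ under which all of them converge to themselves, locally uniformly.

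*(iv) A lower bound.* If $\inf_{\mathbb R}|A|>0$ and $A$ has no zero with $\operatorname{Im}k>0$, then $\inf_{\operatorname{Im}k\ge0}|g|>0$.

Indeed, the bound holds near the real axis because $g'$ is bounded, and far from it because $g\to P$. Suppose that $g$ tended to zero along a sequence in the remaining strip. A subsequence of real translates of $g$ would converge to a function which is not identically zero but has a zero in the open upper half-plane. Hurwitz's theorem excludes this.

*Part (a).* By (7), $|A|^2\ge1-\|F\|^2/4>0$ on $\mathbb R$, so (iv) applies. Take any sequence of eigenvalues $k^2\to\infty$. By (2) we may assume $\operatorname{Im}k\ge0$. Then (13) and (iv) force $\operatorname{Im}k=O(|k|^{-1/\mu})$.

Apply (ii) with $\xi=\operatorname{Re}k$. Our eigenvalues correspond to bounded values of $\zeta$, which accumulate at a real simple zero of the limit (14). By Hurwitz's theorem, a small disc centred there eventually contains exactly one zero, counted with multiplicity. By (2), this zero is real. Hence no sequence of non-real or multiple eigenvalues can tend to infinity.

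*Part (b).* Suppose $A(k_0)=0$ with $\operatorname{Im}k_0>0$. By (iii) and (13), $f(k+\tau)\to g(k)$ near $k_0$. Hurwitz's theorem gives zeros of $f$ at $k_0+\tau+o(1)$, and their squares are non-real.

Suppose instead that $\|F\|>2$. Choose a real $k_0$ with $|F(k_0)|>2$ and $A(k_0)\ne0$. Apply (ii) at $\xi=k_0+\tau$, with the shifts from (iii). The limit has a non-real zero, and Hurwitz's theorem again gives infinitely many non-real eigenvalues. QED.

**Corollary.** *Suppose that for each $j$ either $G_j\le-\frac14$ or $\ell_j\in\frac12+\mathbb Z$. Then every $\mathcal{PT}$-symmetric contour gives infinitely many non-real eigenvalues.*

Indeed, all $t_j$ are then real with $|t_j|\ge2$, so $|[n]|\ge|n|$. By (5) and (8), the coefficients of $F$ at $\omega=\pm\Lambda$ have modulus $|P_0[2n_1]|\ge2$. The mean of $F^2$ is therefore at least $8$, and $\|F\|>2$.

At weak coupling the answer is purely topological, and it covers all the levels.

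**Theorem 3.** *Fix $V_0$, the poles and the contour. There is $G_*>0$ such that the following holds whenever $0<|G_j|<G_*$ for all $j$. If the contour is monotone, all eigenvalues are real and simple. If it is not monotone, infinitely many eigenvalues are non-real.*

#### Proof

As $G_j\to0$ we have $t_j=-2\pi G_j+O(G_j^2)$. Each $[n_v]$ is a nonzero polynomial in $t$, so $P\ne0$ for small nonzero couplings.

At $t=0$, the matrix $T$ equals $\pm I$ for odd $n$ and $\pm i\sigma_1$ for even $n$, where $\sigma_1,\sigma_3$ denote the Pauli matrices. Since $\sigma_1D(d)\sigma_1=D(-d)$, we get $K=\pm D(2a)$ and $M=\pm I$. For small couplings, therefore, $|A|\ge\frac12$ and $|F|\le1$ on $\mathbb R$.

*Non-monotone contours.* Some $n_v$ is even, so $P\to0$ with the couplings. Suppose that $A$ has no zero with $\operatorname{Im}k>0$. By (iv), $1/g$ is bounded and analytic in the upper half-plane. On the boundary $|1/g|\le2$. The Phragmén–Lindelöf principle gives $|P|\ge\frac12$, a contradiction. Thus $A$ has such a zero, and Theorem 2(b) applies.

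*Monotone contours.* Here $\lambda=0$, and $g=A$ contains only exponentials bounded in the upper half-plane. Hence $|g|\ge\frac12$ throughout that half-plane for small couplings.

Suppose that a sequence of couplings tends to zero, each with a non-real or multiple eigenvalue. If these eigenvalues are unbounded, the proof of Theorem 2(a) gives a contradiction, since Theorem 1 is uniform in the couplings. Otherwise they accumulate at a zero of $\Delta$ for $q=0$. That function is the determinant of the self-adjoint operator $-d^2/dx^2+V_0$, so its zeros are real and simple. Hurwitz's theorem and (2) again give a contradiction. QED.

For two poles there are $4\cdot3^{N-1}$ reduced $\mathcal{PT}$-symmetric words of length $2N\ge2$. Exactly two of them, $L^NR^N$ and $L^{-N}R^{-N}$, have a real spectrum at weak coupling.

### 4.3 The example of two spikes

Take poles at $\pm1$ with the same real $\ell$, as in [4–6]. Let $\langle\ell\rangle>0$ be the distance from $\ell$ to $\mathbb Z$, so that $|t|=2\sin\pi\langle\ell\rangle$. For the words with $N\le1$ we obtain the following table.

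| Word | Itinerary | All but finitely many energies are real for |
|---|---|---|
| $\emptyset$, $L^{-1}R^{-1}$ | $\pm(1,1)$ | $\langle\ell\rangle<\frac16$ |
| $LR$ | $(3,3)$ | $\langle\ell\rangle<\frac1{14}$ or $\frac3{10}<\langle\ell\rangle<\frac5{14}$ |
| $RL$ | $(1,2,2,1)$ | $\frac14<\sin\pi\langle\ell\rangle<\frac12$ |
| $R^{-1}L^{-1}$ | $(1,-2,-2,1)$ | no such $\ell$ |

Outside the closures of these sets, infinitely many energies are non-real. We exclude the value $\langle\ell\rangle=\frac16$ for $LR$, where $P=0$.

#### Proof

*The monotone words.* For the itinerary $(n,n)$, multiplication gives

$$A=[n]^2+([n]^2-1)e^{4ik},\qquad F=2[2n]\cos2k.$$

Let $[n]\neq0$. Then Theorem 2(a) applies if $|[2n]|<1$ and $[n]^2>\frac12$. Theorem 2(b) applies if $|[2n]|>1$ or $[n]^2<\frac12$. The case $n=\pm1$ gives the first row.

For $n=3$ we may take $\nu=\frac12-\langle\ell\rangle$. The inequality $|[6]|<1$ means $\sin5\pi\nu\,\sin7\pi\nu<0$. It holds on $(\frac17,\frac15)$, $(\frac27,\frac25)$ and $(\frac37,\frac12)$. The quantity $[3]^2=(t^2-1)^2$ exceeds $\frac12$ on the first and third intervals, and is below $\frac12$ on the second.

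*The word $R^{-1}L^{-1}$.* Here $P=t^2$, $A(0)=2t^4-1$ and $F(0)=2t(1+t^4)$. On the positive imaginary axis, $A$ is real and tends to $+\infty$. If $2t^4<1$, it has a zero there. If $2t^4\ge1$, then $|F(0)|>2$. Theorem 2(b) applies in both cases.

*The word $RL$.* With $y=2t\cos2k$, we find $A=y^2-1$ and $F=y^3-3y$. Theorem 2(b) covers $|t|<\frac12$ and $|t|>1$. In between, $\|F\|=2$, and a separate argument is needed.

The contour $RL$ consists of the central part of $\emptyset$, its image under $x\to-x$, and $\emptyset$ again. Since $V$ is even, this reflection acts on solutions, and it acts on their amplitudes by $\sigma_1$. Put $J=\mathcal M_\emptyset\sigma_1$, so that $\det J=-1$. The continuations of $\psi_-$ along $\emptyset$ and $RL$ are $J\psi_+$ and $J^3\psi_+$. The Cayley–Hamilton theorem gives the exact relation

$$\Delta_{RL}=\big(1+(\operatorname{tr}J)^2\big)\Delta_\emptyset .$$

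By (13) and (2), all large zeros lie in a horizontal strip of the $k$-plane. There, by (11), the first factor is $1-4t^2\cos^22k+o(1)$. For $|t|>\frac12$, this leading term has only real simple zeros. By Hurwitz's theorem and (2), the large zeros of the first factor are real. For $|t|<1$, so are those of $\Delta_\emptyset$. QED.

### 4.4 The recovery of the contour from its spectrum

Call the couplings *nonresonant* if no $\nu_j$ lies in $\mathbb Q\setminus\mathbb Z$. Equivalently, $[n]\ne0$ at every pole for every $n\ne0$.

The *conjugate* toboggan has couplings $\overline{G_j}$ and itinerary $-\mathbf n$. By (2), it has the same spectrum as the original one. For the contour, this is the only ambiguity.

**Theorem 4.** *Consider two $\mathcal{PT}$-symmetric toboggans of the form (1), with the same $V_0$ and nonresonant couplings. Suppose that their spectra agree, with multiplicities, apart from finitely many eigenvalues. Then they have the same poles, and the data $(t_1,\dots,t_m;\mathbf n)$ of the second equal those of the first or of its conjugate.*

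*In particular, for a fixed potential with real nonresonant couplings, two $\mathcal{PT}$-symmetric contours are isospectral if and only if their homotopy classes are equal or complex conjugate.*

#### Proof

Mark the second toboggan by a tilde, and choose a common $X$.

*Step 1: the spectrum determines $A$ and $S$ up to a factor.* By Hadamard's theorem, $\tilde\Delta/\Delta$ is a rational function times the exponential of a polynomial. On every ray $0<\arg E<\pi$, (13) gives

$$\log|\tilde\Delta/\Delta|=(\tilde\lambda-\lambda)\operatorname{Im}k+O(1).$$

The polynomial must therefore be constant. It follows that $\tilde\lambda=\lambda$, and that the rational function has a finite nonzero limit at infinity. Thus $\tilde f=cf+o(1)$ on the positive axis, for some $c\ne0$.

Apply (14), with real $\zeta$, to both toboggans at $\xi=k_0+\tau$. Here $k_0$ is any real number and the shifts come from (iii). Comparing the coefficients of $1,z,z^2$ gives

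$$\tilde A=cA,\qquad\tilde S=cS,\qquad\tilde A^*=cA^*.$$

In particular, $c$ is real.

*Step 2: the factor is $\pm1$.* By (8) and $\mathcal{PT}$ symmetry, the coefficient of $F$ at $\omega=\Lambda$ is

$$P\big(\beta_1/\alpha_1-\overline{\gamma_1/\alpha_1}\big).$$

Suppose that it vanishes. Then $t_1=(\beta_1+\gamma_1)/\alpha_1$ is real, so both ratios are real and $\beta_1=\gamma_1$. By (5), $[2n_1]=0$, which contradicts nonresonance. Hence $F$ has highest frequency $\Lambda>0$.

By (7),

$$(\tilde F-cF)(\tilde F+cF)=4(1-c^2).$$

Suppose $c^2\ne1$. The widths of frequency ranges add under multiplication, so each factor is a single exponential. Both factors are real on $\mathbb R$, so both are constant. Then $F$ is constant, a contradiction.

Consequently $c=\pm1$ and $\tilde F=\pm F$. This gives $\tilde\Lambda=\Lambda$, and hence $\tilde a=a$. The pair $(\tilde B,\tilde C)$ equals $c(B,C)$ or $c(C,B)$. Therefore

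$$\tilde K=\pm K\qquad\text{or}\qquad\tilde K=\pm\sigma_3K^T\sigma_3 .$$

Now $\sigma_3T(n,t)^T\sigma_3=-T(-n,t)$. Transposition reverses the order of the factors, and by $\mathcal{PT}$ symmetry this conjugates each $t$. So, up to sign, $\sigma_3K^T\sigma_3$ is the matrix $K$ of the conjugate toboggan.

*Step 3: $\pm K$ determines its factors.* We remove the factors one at a time, as in layer stripping for stratified media. This step does not use $\mathcal{PT}$ symmetry.

If $p=1$, the matrix $K$ is constant and directly gives the ratios $\beta_1/\alpha_1$ and $\gamma_1/\alpha_1$. If $p\ge2$, it is not constant, and its extreme terms (8) give $\Lambda$ and the same two ratios. Their sum is the value of $t$ at the first visit. By the last identity in (5) and nonresonance, the map $n\mapsto[n+1]/[n]$ is injective. Hence $n_1$ and $T_1$ are determined.

For $p\ge2$, write $KT_1^{-1}=K^\flat D(d_1)$, where $K^\flat$ is the product for the visits $2,\dots,p$. Let $\omega_1$ be the lowest frequency in the first column of $KT_1^{-1}$, and $\omega_2$ the highest frequency in its second column. Then

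$$-\omega_1\le\Lambda-2d_1,\qquad\omega_2\le\Lambda-2d_1.$$

For $p=2$, both are equalities. For $p>2$, formula (8) applied to $K^\flat$ shows that the first is an equality if $\gamma_2\ne0$, and the second if $\beta_2\ne0$. At least one of these holds, because $\beta_2+\gamma_2=[2]\alpha_2\ne0$. Therefore

$$2d_1=\Lambda-\max(-\omega_1,\omega_2).$$

So $d_1$ and $\pm K^\flat$ are determined, and induction recovers all $n_v$, all $d_v$ and the value of $t$ at every visit. Starting from $-a$, the distances $d_v$ and the parities of the $n_v$ locate each pole visited. Every pole is visited. QED.

## 5 Summary

For the potentials (1), the rectification of [4, 5] extends from special words to all contours, and from two branch points to any number. The topological list of words becomes a spectral classification: for nonresonant couplings, complex conjugation is the only source of isospectral contours. The reality of the high-lying energies is decided by two explicit exponential sums. At weak coupling, the entire spectrum is real precisely when the taut contour never turns back.

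The results have the following limits. Theorem 2 does not cover $P=0$, or $\|F\|=2$ with $A$ free of zeros in the upper half-plane. The word $RL$ shows that the latter case can fill an interval of couplings, and we have settled it only for that word. Theorem 4 recovers $\cos\pi\nu_j$ rather than $G_j$ itself. Poles off the real axis, complex backgrounds such as $ix^3$, and other asymptotic wedges are not treated.
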